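# Shooting from the equator: a short construction of entire $p$-harmonic functions with an isolated critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kauranen and Siltakoski proved that for every $n\ge2$ and $1<p<\infty$ there is a homogeneous, axially symmetric $p$-harmonic function on $\mathbb R^n$ whose only critical point is the origin. We give a short proof that uses only calculus and the basic existence theorem for regular ordinary differential equations. No singular initial value problem has to be solved. We also recover their counterexample to the Balci–Diening–Weimar conjecture from two explicit test functions.

## 1. Introduction

A function $u\in W^{1,p}_{\rm loc}(\mathbb R^n)$ is *$p$-harmonic* if $\int|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\,dx=0$ for all $\varphi\in C_0^\infty(\mathbb R^n)$. We write $x=(y,x_n)\in\mathbb R^{n-1}\times\mathbb R$, $r=|x|$ and $\theta=\arccos(x_n/r)$.

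**Theorem 1** (Kauranen–Siltakoski [KS, Theorem 1.1]). *For every $n\ge2$ and $1<p<\infty$ there are $k>1$ and $f\in C^2([0,\pi])$ with*
$$f(0)=1,\qquad f'(0)=f'(\pi)=0,\qquad f(\pi-\theta)=f(\theta),$$
*such that $u=r^kf(\theta)$, with $u(0)=0$, is $p$-harmonic, belongs to $C^1(\mathbb R^n)\cap C^2(\mathbb R^n\setminus\{0\})$, and has the origin as its only critical point.*

**Previous work.** Homogeneous solutions in the plane go back to Krol' [Kr] and Aronsson [Ar]. Positive homogeneous solutions in cones were constructed by Tolksdorf [To] and by Porretta and Véron [PV]. Llorente, Manfredi, Troy and Wu [LMTW] used shooting in a half-space. For $p$ close to $2$, Arroyo, Calder and Parviainen [ACP] obtained entire homogeneous solutions with an isolated critical point by perturbation. Oh [Oh] recently gave lower bounds for the exponent in Theorem 1 when $p>2$.

To my knowledge, the only previous proof of Theorem 1 is that of [KS]. It writes $(f,-f'/k)$ in terms of an amplitude and a phase, and shoots from the pole $\theta=0$, where the phase equation is singular. Most of the work goes into this singular initial value problem: a rescaling, a contraction argument, a separate uniqueness proof, and continuous dependence on parameters up to the singularity. The endpoint map is then shown to be monotone and unbounded, and two hemispheres are glued together.

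**What is new.** The theorem is theirs, and the contribution here is a simpler proof. We start at the equator, where the equation is regular, and follow the signed angle $\alpha$ between $\nabla u$ and $e_n$. We take *the largest exponent for which $\alpha$ stays nonnegative*. For every larger exponent $\alpha$ has a zero, and a one-sided bound on $\alpha'$ gives a linear upper bound on $\alpha$. The extremal solution therefore satisfies $0\le\alpha\le M\theta$, and one integration turns this into regularity at the pole.

This removes the contraction argument, uniqueness and parameter dependence at the pole, the monotonicity argument, and the gluing. The whole proof, including the coordinate computation, is Section 2.

In [KS], dependence on parameters is also used to disprove a conjecture of Balci, Diening and Weimar [BDW]. Section 3, which is not needed for Theorem 1, obtains that application without it.

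**Credit.** The amplitude and phase (Prüfer) variables are taken from [KS]. Equation (1) below is their phase equation, rewritten for $\alpha$. Selecting a borderline parameter is a classical shooting device; see [HM]. Lemma 3 is an analogue of Barta's eigenvalue bounds [Ba].

## 2. Proof of Theorem 1

Let $D(\psi)=\cos^2\psi+(p-1)\sin^2\psi$. It lies between the positive numbers $1$ and $p-1$. For $\mu\ge0$ consider the initial value problem
$$D(\psi)\,\alpha'=\mu-(n-2)\,q\cos\psi,\qquad \alpha(\pi/2)=\pi/2, \tag{1}$$
for a function $\alpha(\theta)$, where we abbreviate
$$\psi=\theta+\alpha,\qquad q=\frac{\sin\alpha}{\sin\theta}.$$

For $0<\theta<\pi$, this expresses $\alpha'$ as a smooth function of $(\theta,\alpha,\mu)$ that is periodic in $\alpha$. So (1) has a unique solution $\alpha_\mu$ on all of $(0,\pi)$, and $\alpha_\mu(\theta)$ is continuous in $\mu$ for each fixed $\theta$. Since $\pi-\alpha_\mu(\pi-\theta)$ solves the same problem,
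$$\alpha_\mu(\pi-\theta)=\pi-\alpha_\mu(\theta). \tag{2}$$

### Step 1. Choice of the parameter

*Claim: there are $\lambda>0$ and $M$ such that*
$$0\le\alpha_\lambda(\theta)\le M\theta\qquad\text{for }0<\theta\le\pi/2. \tag{3}$$

The set
$$E=\{\mu\ge0:\ \alpha_\mu\ge0\text{ on }(0,\pi/2]\}$$
is closed. It contains $0$: for $\mu=0$ the zero function solves the differential equation, so $\alpha_0>0$ by uniqueness. It is bounded: on $[\pi/4,\pi/2]$ we have $|q|\le\sqrt2$, so for large $\mu$ we have $\alpha_\mu'>2$ there, and hence $\alpha_\mu(\pi/4)<0$. Put
$$\lambda=\max E.$$
The lower bound in (3) holds by definition.

Now let $\mu>\lambda$ and $0<\theta\le\pi/2$. The right side of the differential equation equals
$$\mu+(n-2)\big(\sin^2\alpha-\cot\theta\,\sin\alpha\cos\alpha\big).$$
This is positive when $\alpha=0$ or $\alpha=\pi/2$, and it is at most $\mu+n-2$ when $0\le\alpha\le\pi/2$.

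Thus $\alpha_\mu$ meets each of the levels $0$ and $\pi/2$ at most once, crossing upwards. Since $\mu\notin E$ and $\alpha_\mu(\pi/2)=\pi/2$, it has a zero $\theta_0\in(0,\pi/2)$, with $\alpha_\mu<0$ on $(0,\theta_0)$ and $0\le\alpha_\mu\le\pi/2$ on $[\theta_0,\pi/2]$. Integrating from $\theta_0$ gives
$$\alpha_\mu(\theta)\le\frac{\mu+n-2}{\min D}\,\theta$$
on $[\theta_0,\pi/2]$. The same bound is trivial on $(0,\theta_0)$. Letting $\mu\downarrow\lambda$ with $\theta$ fixed proves (3).

Finally, suppose $\lambda=0$. Then $\alpha_0$ is positive and tends to $0$ as $\theta\downarrow0$. For small $\theta$ we then have $q\cos\psi>0$, so $\alpha_0'\le0$ by (1). This is impossible, so $\lambda>0$.

From now on $\mu=\lambda$ and $\alpha=\alpha_\lambda$.

### Step 2. The poles

*Claim: $\alpha$ and $q$ extend to $C^1([0,\pi])$, with $\alpha(0)=0$, $\alpha(\pi)=\pi$ and $q'(0)=q'(\pi)=0$.*

Let $\theta\downarrow0$. By (3), $q$ is bounded, and each of $\cos\theta$, $\cos\alpha$, $\cos\psi$, $D(\psi)$ and $\theta/\sin\theta$ is $1+O(\theta^2)$. Inserting (1) into the identity $q'\sin\theta=\alpha'\cos\alpha-q\cos\theta$ therefore gives
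$$\theta q'+(n-1)q=\lambda+O(\theta^2). \tag{4}$$
Equivalently, $(\theta^{n-1}q)'=\lambda\theta^{n-2}+O(\theta^n)$. Since $\theta^{n-1}q\to0$, integration yields $q=\lambda/(n-1)+O(\theta^2)$. Then (4) gives $q'=O(\theta)$, and (1) shows that $\alpha'$ has a finite limit. The endpoint $\pi$ follows from (2).

### Step 3. The solution

Define $k>1$ and functions $\tau,\rho,f$ on $[0,\pi]$ by
$$k=1+\frac{\lambda}{p-1},\qquad \tau=\frac{(p-2)(k-1)\cos\psi-(n-2)q}{D(\psi)},$$
$$\rho(\theta)=\exp\int_0^\theta\tau\sin\psi,\qquad f=\rho\cos\psi.$$
By Step 2, $\tau$ is continuous, so $\rho$ is positive and lies in $C^1([0,\pi])$. Since $D(\psi)+(p-2)\cos^2\psi=p-1$, equation (1) says exactly that
$$\psi'=k+\tau\cos\psi. \tag{5}$$
Hence
$$f'=\rho\sin\psi\,(\tau\cos\psi-\psi')=-k\rho\sin\psi.$$
It follows that $f\in C^2([0,\pi])$. As $\psi(0)=0$ and $\psi(\pi)=2\pi$, we have $f(0)=1$ and $f'(0)=f'(\pi)=0$. By (2), the functions $\cos\psi$, $q$ and $\tau$ are even about $\pi/2$, and $\sin\psi$ is odd. So $\rho$ and $f$ are even about $\pi/2$.

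Let $u=r^kf(\theta)$. Off the axis $\{y=0\}$, use the unit vectors $e_r=(\sin\theta\,y/|y|,\cos\theta)$ and $e_\theta=(\cos\theta\,y/|y|,-\sin\theta)$. Then
$$\nabla u=kr^{k-1}\rho\,(\cos\psi\,e_r-\sin\psi\,e_\theta)=kr^{k-1}\rho\,\Big(-q\,\frac yr,\ \cos\alpha\Big). \tag{6}$$
The flux is therefore
$$A:=|\nabla u|^{p-2}\nabla u=r^\lambda(k\rho)^{p-1}(\cos\psi\,e_r-\sin\psi\,e_\theta).$$
For functions $g,h$ of $\theta$, the divergence in polar coordinates is
$$\operatorname{div}\big(r^\lambda(g\,e_r+h\,e_\theta)\big)=r^{\lambda-1}\big((\lambda+n-1)g+h'+(n-2)h\cot\theta\big).$$
Using first $\cot\theta\sin\psi-\cos\psi=q$, then (5), and then the definition of $\tau$, we find that off the axis
$$\begin{aligned}
\frac{\operatorname{div}A}{r^{\lambda-1}(k\rho)^{p-1}}
&=(\lambda+1-\psi')\cos\psi-(p-1)\tau\sin^2\psi-(n-2)q\\
&=(p-2)(k-1)\cos\psi-D(\psi)\,\tau-(n-2)q=0.
\end{aligned}$$

### Step 4. The axis and the origin

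If $g\in C^1([0,\pi])$ and $g'(0)=g'(\pi)=0$, then $x\mapsto g(\theta)$ is $C^1$ on $\mathbb R^n\setminus\{0\}$. Indeed, its derivative on the axis is zero because $\theta$ is locally Lipschitz. Off the axis its gradient has length $|g'(\theta)|/r$, which tends to zero at the axis.

This applies to $f$, $\rho$, $q$ and $\cos\alpha$. So both $u$ and the last expression in (6) are $C^1$ on $\mathbb R^n\setminus\{0\}$, and that expression equals $\nabla u$ there by continuity. Therefore $u\in C^2(\mathbb R^n\setminus\{0\})$ and
$$|\nabla u|=k\rho\,r^{k-1}>0\qquad(x\neq0).$$
Consequently $A$ is $C^1$ on $\mathbb R^n\setminus\{0\}$, and $\operatorname{div}A=0$ there by continuity.

Since $k>1$, the bounds $u=O(r^k)$ and $\nabla u=O(r^{k-1})$ give $u\in C^1(\mathbb R^n)$ and $\nabla u(0)=0$. Finally, $A$ is bounded near the origin. For $\varphi\in C_0^\infty(\mathbb R^n)$, the divergence theorem thus gives
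$$\int_{r>\varepsilon}A\cdot\nabla\varphi\,dx=O(\varepsilon^{n-1}).$$
Letting $\varepsilon\to0$ shows that $u$ is $p$-harmonic. This proves Theorem 1. ∎

## 3. Supplement: the exponent and the natural gradient

Let $\alpha,\lambda,k,u$ be as constructed above.

**Proposition 2.**

(a) *If $1<p<2$ then $k>2$. If $p>2$ then $k<2$.*

(b) *For each $n\ge3$ there is $\delta_n\in(0,1)$ such that $k<1+2/p$ whenever $2-\delta_n<p<2$.*

In [KS, Section 4], these inequalities are obtained for $p$ near $2$ by differentiating $k$ with respect to $p$ and estimating integrals over the sphere. We use comparison instead, which gives (a) for all $p\ne2$.

Call $\gamma\in C^1([0,\pi/2])$ a *test function* if $\gamma(0)=0$ and $\gamma(\pi/2)=\pi/2$. Put
$$\Lambda_\gamma=D(\theta+\gamma)\,\gamma'+(n-2)\big(\cot\theta\,\sin\gamma\cos\gamma-\sin^2\gamma\big).$$
This extends continuously to $\theta=0$, with $\Lambda_\gamma(0)=(n-1)\gamma'(0)$. Equation (1) says that $\Lambda_\alpha\equiv\lambda$.

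**Lemma 3.** *Let $\gamma$ be a test function and $\ell\in\mathbb R$. If $\Lambda_\gamma\ge\ell$ on $[0,\pi/2]$ and $\Lambda_\gamma(0)>\ell$, then $\lambda>\ell$. The same holds with all three inequalities reversed.*

*Proof.* Suppose $\lambda\le\ell$, and let $d=\gamma-\alpha$. Then $d(0)=0$ and $d'(0)>0$, so $d(\theta_1)>0$ for some small $\theta_1>0$. On $[\theta_1,\pi/2]$, write (1) as $\alpha'=G(\theta,\alpha)$, where $G$ is $K$-Lipschitz in its second variable. Since $\Lambda_\gamma\ge\lambda$, we have $\gamma'\ge G(\theta,\gamma)$. Thus $d'\ge-K|d|$, so $d$ stays positive. This contradicts $d(\pi/2)=0$. For the reversed statement, use $d=\alpha-\gamma$. ∎

*Proof of Proposition 2.* Let $w$ be a smooth function of $s\in[0,1]$. Write $c=1-s$ and $\dot w=dw/ds$, and assume $w>0$ and $w+2sc\,\dot w>0$. For $0\le\gamma\le\pi/2$, set
$$s=\sin^2\gamma,\qquad \theta=\arg(\cos\gamma+iw\sin\gamma).$$
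Then
$$\frac{d\theta}{d\gamma}=\frac{w+2sc\,\dot w}{c+sw^2},\qquad \sin^2(\theta+\gamma)=\frac{sc(1+w)^2}{c+sw^2},\qquad \cot\theta\,\sin\gamma\cos\gamma=\frac cw.$$
So the inverse function $\gamma(\theta)$ is a test function. Since $D(\psi)=1+(p-2)\sin^2\psi$,
$$\Lambda_\gamma=\frac{c+sw^2+(p-2)\,sc\,(1+w)^2}{w+2sc\,\dot w}+(n-2)\Big(\frac cw-s\Big). \tag{7}$$

(a) Take the constant $w=1+(n-2)/(p-1)$. Since $sc(1+w)^2=c+sw^2-(c-sw)^2$, formula (7) becomes
$$\Lambda_\gamma=p-1+(2-p)\,\frac{(c-sw)^2}{w}.$$
Lemma 3 gives $\lambda>p-1$ for $p<2$ and $\lambda<p-1$ for $p>2$. This is (a).

(b) Put $m=n-1$, $\varepsilon=p-2$ and $F=c+ms$. Take
$$w=m(1+\varepsilon v),\qquad v=a\,\frac{s-c}{F},$$
where $a=a(n)>\frac12$ is chosen below. This $w$ is admissible for small $|\varepsilon|$. Expanding (7) gives $\Lambda_\gamma=1+\varepsilon L+O(\varepsilon^2)$ uniformly in $s$, where
$$L=\frac{n^2}{m}sc+(ms-c)v-\frac{2sc}{m}(c+m^2s)\,\dot v.$$
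The identities
$$\dot v=\frac{an}{F^2},\qquad (ms-c)(s-c)=F-2n\,sc,\qquad c+m^2s=nF-m$$
turn this into
$$L-\frac12=2aP+\Big(a-\frac12\Big)\Big(1-\frac{2n^2}{m}sc\Big),\qquad P=\frac{n\,sc}{m}\Big(1-\frac1F\Big)\Big(n-\frac mF\Big).$$

Since $n\ge3$ and $F=1+(n-2)s$, we have $P\geq 0$ on $[0,1]$ and $P>0$ on $(0,1)$. Where $2n^2sc<m$, it follows that $L>\frac12$ for every $a>\frac12$. The remaining values of $s$ form a compact subset of $(0,1)$, on which $P$ has a positive minimum. So we can fix $a>\frac12$ close enough to $\frac12$ that $\min_{[0,1]}L>\frac12$.

As $2(p-1)/p=1+\varepsilon/2+O(\varepsilon^2)$, we get $\Lambda_\gamma<2(p-1)/p$ on $[0,\pi/2]$ for all $\varepsilon<0$ close enough to $0$. Lemma 3 gives $\lambda<2(p-1)/p$, which is (b). ∎

Balci, Diening and Weimar [BDW, Conjecture 2.28] conjectured that the natural gradient $V=|\nabla u|^{(p-2)/2}\nabla u$ of a $p$-harmonic function is $C^1$ and that its $L^2$ mean oscillation decays linearly.

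**Corollary 4** ([KS, Corollary 1.2]). *Let $n\ge3$ and $2-\delta_n<p<2$. Then $u\in C^2(\mathbb R^n)$, and $|V(x)|$ is comparable to $|x|^\beta$ for some $\beta\in(0,1)$. The $L^2$ mean oscillation of $V$ on $B_R(0)$ is a positive constant times $R^\beta$. In particular, $V$ is not Lipschitz near the origin, and linear decay fails.*

*Proof.* By homogeneity, $\nabla u=O(r^{k-1})$ and $\nabla^2u=O(r^{k-2})$. Since $k>2$, this gives $u\in C^2(\mathbb R^n)$. The field $V$ is homogeneous of degree $\beta=p(k-1)/2$, and $|V|=(k\rho)^{p/2}r^\beta$. Proposition 2(b) gives $\beta<1$. By scaling, the mean oscillation on $B_R(0)$ is $R^\beta$ times that on $B_1(0)$. The latter is positive because $V$ is continuous and not constant. ∎

## References

[Ar] G. Aronsson, *On certain $p$-harmonic functions in the plane*, Manuscripta Math. **61** (1988), 79–101.

[ACP] Á. Arroyo, J. Calder and M. Parviainen, *A counterexample to the pointwise validity of an asymptotic mean value property for $p$-harmonic functions*, arXiv:2609.28069 (2026).

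[Ba] J. Barta, *Sur la vibration fondamentale d'une membrane*, C. R. Acad. Sci. Paris **204** (1937), 472–473.

[BDW] A. Kh. Balci, L. Diening and M. Weimar, *Higher order Calderón–Zygmund estimates for the $p$-Laplace equation*, J. Differential Equations **268** (2020), 590–635.

[HM] S. P. Hastings and J. B. McLeod, *Classical Methods in Ordinary Differential Equations*, Graduate Studies in Mathematics 129, American Mathematical Society, 2012.

[KS] E. Kauranen and J. Siltakoski, *Entire $p$-harmonic functions with an isolated critical point and failure of $C^1$-regularity of the natural gradient*, arXiv:2609.29122 (2026).

[Kr] I. N. Krol', *The behaviour of the solutions of a certain quasilinear equation near zero cusps of the boundary*, Trudy Mat. Inst. Steklov. **125** (1973), 140–146.

[LMTW] J. G. Llorente, J. J. Manfredi, W. C. Troy and J.-M. Wu, *On $p$-harmonic measures in half-spaces*, Ann. Mat. Pura Appl. (4) **198** (2019), 1381–1405.

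[Oh] J. Oh, *The $C^{p'}$-regularity conjecture under axial symmetry*, arXiv:2612.09332 (2026).

[PV] A. Porretta and L. Véron, *Separable $p$-harmonic functions in a cone and related quasilinear equations on manifolds*, J. Eur. Math. Soc. **11** (2009), 1285–1305.

[To] P. Tolksdorf, *On the Dirichlet problem for quasilinear equations in domains with conical boundary points*, Comm. Partial Differential Equations **8** (1983), 773–817.
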